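# The exact asymptotic broadcast time of sparse mobile networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pettarin, Pietracaprina, Pucci and Upfal showed that a rumor carried by $k$ random walkers on the $n$-node grid reaches everyone in time $n/\sqrt k$, up to polylogarithmic factors. We remove the polylogarithmic gap. When the expected number of agents within transmission range of a given agent tends to zero, we determine the broadcast time up to a factor $1+o(1)$ by an explicit formula.

## 1. Introduction

We use the model of [1]. Let $G=\{1,\dots,m\}^2$ and $n=m^2$. There are $k$ agents, which start at independent uniform nodes and walk independently. In each step an agent moves to each neighboring node with probability $1/5$, and otherwise stays put.

Two agents at $x,y$ are *in contact*, written $x\sim y$, if their Manhattan distance is at most the integer $r\ge0$. One agent, the source, knows a rumor. At every step the rumor spreads through the connected components of the contact graph. (We allow an exchange at step 0; this only shifts time by one step.) The *broadcast time* $T_B$ is the first step at which all agents are informed. The *gossip time* $T_G$ is the maximum of $T_B$ over all choices of source.

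### Previous results

The best bounds I know for this model are those of [1]. For $n\ge 2k$ and $r\le\sqrt{n/(64e^6k)}$, with high probability,
$$\Omega\Big(\frac{n}{\sqrt k\,\log^2 n}\Big)\le T_B\le \frac n{\sqrt k}\,(\log n)^{O(1)} .$$
Lam et al. [2] treated higher dimensions, also up to polylogarithmic factors. The general bound of [3] gives $\mathbb E T_B=O(n\log n\log k)$. The order $n\log n\log k/k$ was proposed informally in [4] and refuted for large $k$ in [1]. Sharp asymptotics are known on random regular graphs [5].

On the infinite lattice with fixed density $\rho$, Kesten and Sidoravicius [6] proved linear growth and a shape theorem, without an explicit speed. Gaudillière and Nardi [7] bounded the speed by $O(\sqrt\rho)$ for $\rho\le1$. For the frog model, in which uninformed agents do not move, Fukushima and Kubota [8] recently showed that the planar speed has order $\sqrt{\rho/\log(1/\rho)}$ as $\rho\to0$. They left the scaling limit of that model open.

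### New results

Logarithms are natural. Put
$$\rho=\frac kn,\qquad b=2r^2+2r+1,\qquad L=\log\frac{n}{kb},\qquad \lambda=\frac{8\pi\rho}{5L},\qquad v=\sqrt{\frac{4\lambda}5}.$$
Here $b$ is the number of lattice points in a transmission ball. Let $D$ be the Euclidean distance from the source's starting node to the farthest corner of $G$. "With high probability" (whp) means with probability tending to 1.

**Theorem 1.** Suppose that $k\to\infty$ and $kb/n\to0$, at arbitrary rates. Then whp
$$T_B=(1+o(1))\left[\frac{3\log k}{2\lambda}+\sqrt{\Big(\frac{\log k}{2\lambda}\Big)^2+\Big(\frac Dv\Big)^2}\ \right].$$

**Theorem 2.** Suppose that $k\to\infty$ and $kb\le n/2$. Then whp, with absolute implied constants,
$$T_B=\Theta\Big(n\sqrt{\frac Lk}+\frac{nL\log k}{k}\Big).$$

**Theorem 3.** In the setting of Theorem 1, suppose also that $k\ge L^{1+\delta}$ for a fixed $\delta>0$. Then whp $T_G=(1+o(1))\frac5{4\sqrt\pi}\,n\sqrt{L/k}$.

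The condition $kb\le n/2$ includes every radius covered by the lower bound of [1]. We do not treat radii between this range and the exact percolation threshold, and we do not optimize failure probabilities.

For $r=0$, Theorem 1 gives
$$T_B\sim\begin{cases}\dfrac5{4\pi}\,\dfrac{n\log n\log k}{k},& 1\ll k\ll \log n\,(\log\log n)^2,\\[3mm] \dfrac{5}{4\sqrt{2\pi}}\;D\,\sqrt{\dfrac nk\log\dfrac nk},& \log n\,(\log\log n)^2\ll k\ll n.\end{cases}$$
Thus, for $k\to\infty$, the order proposed in [4] is correct exactly when $k=O(\log n(\log\log n)^2)$. The theorems also show that $T_B$ does depend on $r$, through $L$.

Heuristically, an agent meets new agents at rate $\lambda$, so the informed agents initially behave like a branching random walk. Its Fisher–KPP speed is $v$. Once it has saturated the far corner, the last uninformed agent survives for another $(\log k)/\lambda$ steps.

The proofs use several known ideas. Counting infection chains appears in [6, 8], and exponential tilting is the classical first-moment method for branching random walks. Meeting probabilities are estimated by ratios of Green functions, as in [1, Lemma 3]. The moving test function of Section 6 is modeled on subsolution arguments for reaction–diffusion equations [9].

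## 2. Random walk estimates

Fix a small $\varepsilon>0$. Constants $c,C$ may depend on $\varepsilon$, but the constants in $O(\varepsilon)$ are absolute. Until Section 8, all statements assume that $\min(k,L)$ exceeds a constant depending on $\varepsilon$, and $o(1)$ refers to $\min(k,L)\to\infty$. We condition on the source's starting node $x_0$. Put
$$\ell=\sqrt{\frac2{5\lambda}},\qquad R=\frac m\ell,\qquad N=\rho\ell^2=\frac L{4\pi},\qquad \ell_0=\min(\ell,m),\qquad M=\rho\ell_0^2=\min(N,k).$$
We will use
$$k=NR^2,\qquad \frac1{\lambda b}=\frac5{8\pi}Le^L,\qquad \frac{\ell_0^2}b=Me^L .$$
In particular, $r=o(\ell_0/L)$.

A *free walk* is the walk on $\mathbb Z^2$ with five equally likely steps $0,\pm e_1,\pm e_2$. Each coordinate of a step has variance $2/5$. The logarithmic moment generating function of a step is $\psi(\theta)=|\theta|^2/5+O(|\theta|^4)$. The transition kernel $q_t$ satisfies the standard estimates [10, Chapter 2]
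$$q_t(x)=\frac5{4\pi t}e^{-5|x|^2/4t}+O(t^{-2}),\qquad q_t(x)\le \frac Ct e^{-c|x|^2/t},\tag{1}$$
$$\mathbb P\Big(\max_{s\le t}|X_s-X_0|\ge a\Big)\le Ce^{-ca^2/t}.\tag{2}$$

Let $\varphi:\mathbb Z^2\to G$ fold each coordinate by reflections in the points of $\frac12+m\mathbb Z$. It maps a free walk to a walk on $G$. It does not increase distances between lattice points, or distances to points of $\bar G=[1,m]^2$. It maps each $m\times m$ tile isometrically onto $G$.

So (2) also holds on $G$. The kernel $p_t$ on $G$ is symmetric, and summing (1) over preimages gives
$$p_t(x,y)\le C\Big(\frac1t+\frac1n\Big),\qquad p_t(x,y)\ge c_A\Big(\frac1t+\frac1n\Big)\quad\text{if }|x-y|\le A\sqrt t,\ t\ge C_A .\tag{3}$$

The difference of two independent free walks has kernel $q_{2t}$. If $X_0\sim Y_0$ and $t\ge b$, then (1) gives
$$\sum_{s\le t}\mathbb P(X_s\sim Y_s)=\frac{5b}{8\pi}\big(\log(t/b)+O(1)\big).\tag{4}$$
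When $\log(t/b)=(1+o(1))L$, this equals $(1+o(1))\rho b/\lambda$.

Let $\sigma$ be the first contact time of independent free walks $X,Y$ started at $x,z$. Define
$$K(x;t,y)=\rho\sum_{z}\mathbb P_{x,z}(\sigma=t,\ Y_t=y),\qquad \Phi(\theta,\mu)=\sum_{t\ge0}\sum_yK(0;t,y)\,e^{\theta\cdot y-(\psi(\theta)+\mu)t}.$$
Define $K^G$ in the same way for walks on $G$.

**Lemma 1.**

(a) $K^G(\varphi(x);t,y)\le\sum_{y'\in\varphi^{-1}(y)}K(x;t,y')$.

(b) If $c\le\lambda t\le C$, then $\sum_{s\le t}\sum_yK(0;s,y)\le(1+o(1))\lambda t$.

(c) If $|\theta|\le2/\ell$ and $\lambda\le\mu\le2\lambda$, then $\Phi(\theta,\mu)\le(1+o(1))\lambda/\mu$.

*Proof.* (a) Condition on the free path $X$, and suppose $y\sim\varphi(X_t)$. By symmetry of the kernel, the sum over $z\in G$ is the probability that a walk run backwards from $(t,y)$ has no contact with $\varphi(X)$ before step $t$. Lift it to a free walk from the preimage $y'$ of $y$ in the tile of $X_t$. Then $y'\sim X_t$. If the folded paths have no earlier contact, neither do the free paths. Reversing time again proves (a).

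(b) Let $t'=\lfloor1/(\lambda L^2)\rfloor$. We have
$$\sum_z\sum_{s\le t+t'}\mathbb P_{0,z}(X_s\sim Y_s)=b(t+t'+1).$$
By the strong Markov property and (4), the left side is at least $(1-o(1))(\rho b/\lambda)\sum_z\mathbb P_{0,z}(\sigma\le t)$.

(c) Let $Z_t=e^{\theta\cdot X_t-(\psi(\theta)+\mu)t}$. The same decomposition gives
$$\frac b{1-e^{-\mu}}\ge g\sum_z\mathbb E_{0,z}Z_\sigma,\qquad\text{where}\quad g=\min_{z\sim0}\sum_t\mathbb E_{0,z}[Z_t;X_t\sim Y_t].$$
If $t\le t'$ and $|X_t|\le\sqrt{Lt}$, then $Z_t\ge1-o(1)$. By Chebyshev's inequality, independence and (1),
$$\mathbb P(|X_t|>\sqrt{Lt},\ X_t\sim Y_t)\le L^{-1}\min(1,Cb/t).$$
These terms sum to $O(b)$ over $t\le t'$. Hence $g\ge(1-o(1))\rho b/\lambda$ by (4). Finally,
$$\Phi(\theta,\mu)\le e^{|\theta|r}\rho\sum_z\mathbb E_{0,z}Z_\sigma,\tag{5}$$
and $|\theta|r=o(1)$. ∎

**Lemma 2.** Fix $A$, and let $t\ge\max(3b,C_A)$. Let $\gamma_0,\dots,\gamma_t$ be any path in $G$ that stays within $A\sqrt t$ of $y$. A walk from $y$ has a contact with $\gamma$ during $[0,t]$ with probability at least
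$$c_A\,\frac{1+t/n}{\log(t/b)+t/n}.$$
This is at least $c_A/\log(t/b)$. If $c\le\lambda t\le C$, it is at least $c/M$.

*Proof.* At least $b/4$ nodes of $G$ are in contact with any given node. By (3), the expected number of contacts in $[t/2,t]$ is at least $c_Ab(1+t/n)$. Given the first of them, the expected number is at most
$$\sum_{s\le t}\min\{1,Cb(1/s+1/n)\}\le Cb(\log(t/b)+t/n).$$
Take the ratio. If $\lambda t\asymp1$, then $\log(t/b)\asymp L$ and $t/n\asymp L/k$, so the ratio has order $1/L+1/k$. ∎

## 3. Counting chains

**Lemma 3.** Let $\theta_0,\mu>0$. Suppose that $\Phi(\theta,\mu)\le\Phi_0<1$ and $\psi(\theta)\le\psi_0$ whenever $|\theta|=\theta_0$. Then the expected number of agents that, at step $t$, are informed and at distance at least $a$ from $x_0$ is at most
$$\frac{C}{1-\Phi_0}\exp\big((\psi_0+\mu)t-(1-\varepsilon)\theta_0a\big).$$

*Proof.* Trace back who informed whom, using a spanning forest within each step. For each agent informed by step $t$, this gives distinct agents $i_0,\dots,i_j$ leading from the source to it. Their informing times $0=t_0\le\dots\le t_j\le t$ have the following property: $t_l$ is the first step at or after $t_{l-1}$ at which $i_{l-1}$ and $i_l$ are in contact.

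Now fix a sequence of distinct agents starting with the source, and define the $t_l$ by this property. Condition on the paths of $i_0,\dots,i_l$ up to $t_l$. Then $i_l$ continues as a random walk, and $i_{l+1}$ is an independent stationary walk. So $(t_l,X_{i_l}(t_l))$ is a Markov chain whose time increment and next position have law $K^G/k$.

There are at most $k^j$ sequences with $j$ links. By Lemma 1(a), and since folding does not increase distances, the expectation in the lemma is at most
$$\sum_{j\ge0}\ \sum_{s\le t}\ \sum_x K^{*j}(x_0;s,x)\sum_{y:\,|y-x_0|\ge a}q_{t-s}(y-x),$$
where $K^{*j}$ is the $j$-fold space-time convolution.

Cover the range of $y$ by $C$ half-planes $\theta\cdot(y-x_0)\ge(1-\varepsilon)\theta_0a$ with $|\theta|=\theta_0$. Bound the indicator of each by $e^{\theta\cdot(y-x_0)-(1-\varepsilon)\theta_0a}$. The $j$th term for one half-plane is then at most $\Phi_0^{\,j}\,e^{(\psi_0+\mu)t-(1-\varepsilon)\theta_0a}$. Sum over $j$. ∎

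## 4. One round

**In Sections 4–7 we rescale.** Distance means $\|x\|=|x|/\ell$, and time $t$ means $t/\lambda$ steps, rounded where necessary. A free walk now has variance 1 per coordinate per unit time. The grid has side about $R$, and there are $N$ agents per unit area.

A *round* consists of $\tau=\lceil\varepsilon^3/\lambda\rceil$ steps. Its duration is $h=\lambda\tau=\varepsilon^3+o(1)$. Put $M_0=M/\sqrt{\log M}$.

Partition $G$ into rectangular cells whose sides, in lattice units, lie between $\ell_0M^{-1/8}$ and $3\ell_0M^{-1/8}$. Call a configuration of agents *regular around $z$* if:

- every cell $Q$ contains at most $(1+M^{-1/8})\rho|Q|$ agents;
- every cell $Q$ within distance $\sqrt{\log M}$ of $z$ contains at least $(1-M^{-1/8})\rho|Q|$ agents.

We have $\rho|Q|\ge M^{3/4}$. By stationarity and Chernoff's bound,
$$\mathbb P(\text{a given cell violates either bound at a given time})\le2e^{-c\sqrt M}.\tag{6}$$

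We always apply one-round estimates conditionally on the past, on the event that their hypotheses hold at the start of the round. The probability that these hypotheses ever fail is added at the end. In particular, we never condition on future regularity.

**Lemma 4.** Start independent walks from a fixed configuration that is regular around $z$. Let $S$ be a set of agents.

(a) Let $J\subset[\varepsilon\tau,2\tau]$ be an interval of at most $\tau$ steps. Let $E_S$ count the pairs of agents that have a member in $S$ and have a contact during $J$. Then $\mathbb E E_S\le(1+o(1))h|S|$ and $\operatorname{Var}E_S\le C|S|$.

(b) Suppose that all agents of $S$ are within distance $C$ of $z$. Let $U$ be a set disjoint from $S$ that contains all but $CM_0$ agents. Call $(i,j)\in S\times U$ *useful* if $i$ and $j$ have a contact during steps $[\varepsilon\tau,\tau]$ and $\|X_j(\tau)-X_i(0)\|\le3\varepsilon$. Give this pair a weight $w_i\ge0$ depending only on $i$. Let $V$ be the maximum weight of a matching of useful pairs. Then
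$$\mathbb EV\ge(1-O(\varepsilon))\,h\sum_{i\in S}w_i .$$

*Proof.* We first claim that, for $\varepsilon\tau\le s\le2\tau$,
$$\sum_jp_s(X_j(0),y)\le(1+o(1))\rho\ \text{ for all }y,\qquad \sum_{j\in U}p_s(X_j(0),y)\ge(1-o(1))\rho\ \text{ if }\|y-z\|\le C.\tag{7}$$

Unfold the configuration and the cells to $\mathbb Z^2$. The first sum becomes the sum of $q_s(\cdot-y)$ over the unfolded agents. In lattice units, cells have diameter $o(\sqrt s)$. By (1), for fixed $A$, the function $q_s(\cdot-y)$ is constant up to a factor $1+o(1)$ on each cell within $A\sqrt s$ lattice units of $y$. The other cells contribute at most $C\rho e^{-cA^2}$. Letting $A\to\infty$ slowly gives both bounds for the sum over all agents. By (3) each term is at most $C\rho/M$, so omitting $CM_0$ terms costs $o(\rho)$. This proves (7).

(a) Fix an agent $i$. By (7) at the first step of $J$ and Lemma 1(a),(b), the expected number of agents that $i$ contacts during $J$ is at most $(1+o(1))h$. This bounds the mean.

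Next condition on the paths of $i$ and $j$ up to their first contact in $J$. The other walks are independent of these paths. Applying the same argument at that step gives:

$(*)$ The conditional expected number of pairs, consisting of $i$ or $j$ and a third agent, that have a contact in $J$ at or after that step is at most $(2+o(1))h$.

Indicators of disjoint pairs are independent. For two pairs sharing an agent, apply $(*)$ to the one whose first contact is earlier. This gives $\operatorname{Var}E_S\le(1+5h)\mathbb EE_S$.

(b) Fix $i\in S$. Call a step $s\in[\varepsilon\tau,\tau]$ *good* if $\|X_i(s)-X_i(0)\|\le\varepsilon$ and $X_i(s)$ is at least $\ell_0/L$ lattice units from the boundary. The first condition fails with probability at most $2h/\varepsilon^2=O(\varepsilon)$. The second fails with probability $o(1)$, because each coordinate of $X_i(s)$ has point probabilities at most $C/\ell_0$. By (7), the expected total number of contacts between $i$ and $U$ at good steps is at least $(1-O(\varepsilon))\tau\rho b$.

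Suppose that $i$ and $j$ are in contact at a good step. We claim that their expected number of contacts from then until $\tau$ steps later is at most $(1+o(1))\rho b/\lambda$.

Lift both to free walks, and put $s_1=\ell_0^2/L^2$. After $s\le s_1$ steps, a contact on $G$ is also a contact of the free walks, unless one of the free walks is outside $G$. By Chebyshev's inequality, independence and (3), the probability that there is a contact while one of them is outside is at most $C(s/s_1)(b/s)$. These terms sum to $O(b)$. By (4), steps $s\le s_1$ therefore contribute at most $(1+o(1))\rho b/\lambda$. By (3), the later steps contribute at most
$$Cb\big(\log(\tau/s_1)+\tau/n\big)\le Cb(\log L+L/k)=o(bL).$$
Since $\rho b/\lambda=5bL/(8\pi)$, the claim follows.

Hence the expected number of $j\in U$ that contact $i$ at a good step is at least $(1-O(\varepsilon))h$. After its first such contact, $j$ ends the round within distance $\varepsilon$ of its current position with probability $1-O(\varepsilon)$. So $i$ belongs to at least $(1-O(\varepsilon))h$ useful pairs in expectation.

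Take $J=[\varepsilon\tau,\tau]$. Discard a useful pair if, at or after its first contact in $J$, one of its members contacts a third agent during $J$. The remaining pairs form a matching. By (a) and $(*)$, the expected number of discarded pairs containing $i$ is at most $3h^2$. ∎

## 5. The lower bound in Theorem 1

Let
$$\mathsf t(d,a)=\frac a2+\sqrt{\frac{a^2}4+\frac{d^2}2}$$
be the positive solution of $t-d^2/(2t)=a$. It is 1-Lipschitz in $d$, and
$$\max(a,d/\sqrt2)\le\mathsf t(d,a)\le a+d/\sqrt2.$$
Put $d_*=D/\ell$ and $t_*=\mathsf t(d_*,\log k)$. Since $v=\sqrt2\lambda\ell$, Theorem 1 says that
$$\lambda T_B=(1+o(1))(t_*+\log k).\tag{8}$$
It suffices to prove both inequalities with $O(\varepsilon)$ in place of $o(1)$. Note that $t_*\le R+\log k\le4t_*$.

Let $\vartheta=d_*/t_*\le\sqrt2$. By Lemma 1(c), Lemma 3 applies with $\theta_0=\vartheta/\ell$ and $\mu=(1+\varepsilon)\lambda$. Let $t_1$ be $(1-7\varepsilon)t_*$, rounded down to a multiple of $h$. At time $t_1$, the expected number of informed agents at distance at least $(1-\varepsilon)d_*$ from $x_0$ is at most
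$$C\exp\big((1+\vartheta^2/2+2\varepsilon)t_1-(1-\varepsilon)^2\vartheta d_*\big)\le Cke^{-\varepsilon t_*}=o(k).$$
Here we used $(1+\vartheta^2/2)t_*-\vartheta d_*=\log k$ and $\vartheta d_*\le2t_*$.

By stationarity, whp at least $\varepsilon^2k/3$ agents are within $\varepsilon d_*$ of the farthest corner at time $t_1$. So whp at least $\varepsilon^2k/4$ agents are uninformed at that time. If $R\ge\log^2k$, then $\log k=o(t_*)$ and the lower bound follows.

Suppose now that $R<\log^2k$. Then $M\ge k/\log^4k$. By (6), whp the configuration is regular around every point at the start of every round up to time $t_*+\log k$.

Let $\nu_j$ be the number of uninformed agents at time $t_1+(j-1)h$. An agent can only become informed through a contact. Apply Lemma 4(a) to these $\nu_j$ agents, with $J=(\tau,2\tau]$, and use Chebyshev's inequality. As long as $\nu_j\ge k^{\varepsilon/2}$, we get
$$\nu_{j+2}\ge\nu_{j+1}-(1+\varepsilon)h\nu_j$$
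except with probability $Ck^{-\varepsilon/2}$. Take a union bound over $C\log k$ rounds.

Since $\nu_0\le k$ and $\nu_1\ge\varepsilon^2k/4$, we have $\nu_2\ge(1-5\varepsilon)\nu_1$. Moreover, $\nu_{j+1}\ge(1-5\varepsilon)\nu_j$ implies
$$\nu_{j+2}\ge e^{-(1+8\varepsilon)h}\nu_{j+1}\ge(1-5\varepsilon)\nu_{j+1}.$$
By induction, at least $ck^{\varepsilon}$ agents remain uninformed up to time $t_1+(1-9\varepsilon)\log k$. This proves the lower bound in (8).

## 6. The upper bound when $R\le M^{50}$

We use the following standard consequence of Talagrand's inequality [11, Theorem 2.29].

> Let $V\ge0$ be a function of independent variables, such that changing one variable changes $V$ by at most 1. Suppose that whenever $V\ge s\ge 0$, the values of some $A(s+1)$ or fewer variables force $V\ge s$. Then $\mathbb P(V\le\mathbb EV-\delta w)\le Ce^{-cw}$ for all $w\ge\mathbb EV$, where $c,C$ depend only on $A$ and $\delta>0$.

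Define
$$F(x)=\exp\Big(4\varepsilon^{-1}-4\sqrt{\varepsilon^{-2}+\|x\|^2}\Big),\qquad \eta=\varepsilon^4e^{-2/\varepsilon},\qquad f=(F-\eta)_+ .$$
Then $0\le f\le1$, and $f$ vanishes outside a ball of some radius $A_1=A_1(\varepsilon)$. On the *core* $\{\|x\|\le1/\varepsilon\}$ we have $F\ge e^{-2/\varepsilon}$. Hence $\eta\le\varepsilon hF$ and $f\ge c$ on the core.

The *weight at $z$* is the sum of $f(X_i-z)$ over the informed agents $i$.

**Lemma 5.** There is an absolute constant $C_0$ with the following property. Let $z$ and $z'=z+hu$ lie in $\bar G$, and suppose
$$a:=1-\|u\|^2/2-C_0\varepsilon\ge0.$$
Suppose that the configuration is regular around $z$, and that the weight at $z$ is at least $w$, where $1\le w\le M_0$. Then after one round the weight at $z'$ is at least $e^{ah}w$, except with probability $Ce^{-cw}$.

*Proof.* Let $I$ be the set of informed agents with $f(X_i-z)>0$. Each of them ends the round within distance 1 of $z'$ with probability at least $c$. If $|I|\ge C'w$ for a large enough $C'=C'(\varepsilon)$, Chernoff's bound proves the lemma. So assume $|I|<C'w$.

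*Contribution of $I$.* Since $f$ is radially nonincreasing, folding can only increase an agent's contribution at $z'$. We may therefore use free walks. Let $\xi$ be the displacement of a free walk in one round, and let $\Delta=\xi-hu$.

Work in rescaled coordinates, and put $p=\nabla\log F(x)$. We have $\|p\|\le4$, and the Hessian of $\log F$ has norm at most $4\varepsilon$. So
$$F(x+\Delta)\ge F(x)e^y,\qquad y=p\cdot\Delta-2\varepsilon\|\Delta\|^2.$$
Use $e^y\ge1+y+y^2/2+y^3/6$, and $\mathbb E\|\Delta\|^j=O(h^{j/2})$ for $j\le6$. This gives
$$\mathbb EF(x+\Delta)\ge F(x)\Big(1+h\big(\tfrac12\|p-u\|^2-\tfrac12\|u\|^2-O(\varepsilon)\big)\Big).$$
Outside the core, $\|p\|\ge2\sqrt2$. Since $\|u\|\le\sqrt2$, we have $\frac12\|p-u\|^2\ge1$ there. It follows that
$$\mathbb Ef(x+\Delta)\ge f(x)\Big(1+h\big(\mathbf 1_{\{\|x\|>1/\varepsilon\}}-\tfrac12\|u\|^2-O(\varepsilon)\big)\Big).\tag{9}$$
Inside the core this uses $\eta\le\varepsilon hF(x)$. Outside the core, the multiplier $\gamma$ is at least 1 if $C_0$ is large, and we use $\mathbb Ef(x+\Delta)\ge(\gamma F(x)-\eta)_+\ge\gamma f(x)$.

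*Contribution of the other agents.* Let $S$ be the set of $i\in I$ with $X_i-z$ in the core. Let $U$ be the complement of $I$; it does not matter whether its members are already informed. Apply Lemma 4(b) with $w_i=f(X_i-z)$.

An agent matched to $i$ is informed at the end of the round. Since $\log F$ is 4-Lipschitz, it contributes at least $(1-O(\varepsilon))w_i$ at $z'$. The new weight is therefore at least
$$\sum_{i\in I}f(X_i(\tau)-z')+(1-O(\varepsilon))V.$$
By (9) and Lemma 4(b), the mean of this expression is at least $\big(1+h(1-\|u\|^2/2-O(\varepsilon))\big)w$.

*Concentration.* The first term is a sum of at most $C'w$ independent variables in $[0,1]$. The variable $V$ changes by at most 1 when one agent's path changes, and $\mathbb EV\le Cw$. Since $w_i\ge c$ on $S$, the event $V\ge s$ is forced by at most $C(s+1)$ paths. By Hoeffding's and Talagrand's inequalities, each term falls $\varepsilon hw$ below its mean with probability at most $Ce^{-cw}$. Taking $C_0$ large completes the proof. ∎

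Call an event *$H$-negligible* if its probability is at most $\exp(-H^c)$.

**Proposition 6.** There is an absolute constant $C_1$ with the following property. Let $\log M\le H\le M^{100}$ and $d\le2H$. Consider any system of independently walking agents whose source starts at $x$. Suppose that, outside an $H$-negligible event, the configuration at the start of every round in $[0,10H]$ is regular around every point of $\bar G$ within $2H$ of $x$.

Then the following holds outside an $H$-negligible event. At the start of every round in
$$[\,\mathsf t(d,\log M)+C_1\varepsilon H,\ 10H\,],$$
every point of $\bar G$ within $d$ of $x$ has at least $M_0$ informed agents within distance $A_1+1$.

*Proof. Starting the growth.* Let $w_1=H^{1/200}\le M_0$. Suppose that a round starts with the source at $z_0$ and the configuration regular around $z_0$. There are at least $cM$ other agents within distance 1 of $z_0$. With probability at least $1/2$, the source stays within distance 1 of $z_0$ throughout the round. Given such a path, Lemma 2 shows that each of those agents independently, with probability at least $c/M$, contacts the source and ends within distance 4 of $z_0$.

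Thus, for any constant $w_0$, the weight at $z_0$ reaches $w_0$ with probability bounded below by a positive constant. Now apply Lemma 5 repeatedly with $u=0$. If $w_0$ is large, the failure probabilities $C\exp(-cw_0e^{ajh})$, $j\ge0$, sum to at most $1/2$. So an attempt lasting $C\log H$ rounds produces weight at least $w_1$ with probability at least $c$.

Make $\lfloor\sqrt H\rfloor$ successive attempts. By (2), the source stays within $\sqrt H$ of $x$ throughout them, outside an $H$-negligible event. Outside another such event, some attempt succeeds. This gives a stopping time $t_0\le C\sqrt H\log H$ and a point $z_0$, within $\sqrt H$ of $x$, at which the weight is at least $w_1$.

*Moving the weight.* Fix a point $z$ and a time $t$ as in the statement. Put $t'=t-t_0$ and $d'=\|z-z_0\|\le d+\sqrt H$. If $C_1$ is large, then $(1-C_0\varepsilon)t'\ge\mathsf t(d',\log M)$.

Move the center from $z_0$ to $z$ with velocity $u=(z-z_0)/t'$. The rate $a$ in Lemma 5 satisfies
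$$at'=(1-C_0\varepsilon)t'-\frac{d'^2}{2t'}\ge\log M.$$
Apply Lemma 5 in round $j\geq 0$ with $w=\min(M_0,w_1e^{ajh})$. The weight at $z$ at time $t$ is then at least $M_0$, except with probability $CHe^{-cw_1}$. Take a union bound over the $CH$ times $t$ and over a 1-net of $CH^2$ points $z$. ∎

We also need a consequence of Lemma 2. It follows by conditioning on the agent's path, which stays within distance 1 of its start with probability at least $1/2$.

$(**)$ An agent that starts a round with $M_0$ informed agents within distance $A_1+1$ is informed by the end of the round with probability at least $cM_0/M=c/\sqrt{\log M}$.

**Proof of the upper bound in (8) when $R\le M^{50}$.** Take $H=R+\log k$ and $d=d_*$. Then $\log M\le H\le M^{100}$. There are at most $CM^{1/4}(1+R^2)$ cells, so (6) verifies the hypothesis of Proposition 6. Since $M\le k$ and $H\le4t_*$, whp $(**)$ applies to every agent in every round from time $(1+O(\varepsilon))t_*$ until time $10H$.

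Wait a further time $\varepsilon H$. Apart from the exceptional event of Proposition 6, a given agent is then uninformed with probability at most
$$\exp\big(-cH/\sqrt{\log k}\big).\tag{10}$$
If $R\ge\log^2k$, this is $o(k^{-2})$, and we are done.

If $R<\log^2k$, then $M_0\ge k/\log^5k$. By (10) and Markov's inequality, whp at most $M_0$ agents are now uninformed. For an uninformed agent $i$, apply Lemma 4(b) with $S=\{i\}$, $w_i=1$, and $U$ the set of informed agents. Each later round informs $i$ with probability at least $(1-O(\varepsilon))h$. After a further time $(1+O(\varepsilon))\log k$, a union bound shows that whp everyone is informed. ∎

## 7. The upper bound when $R>M^{50}$

In this case $M=N$ and $k\le R^3$. Irregular cells may now exist, so we use an induction on distance.

A *relay* from $\alpha$ to $\beta$ is a sequence of agents from $\alpha$ to $\beta$ in which consecutive agents have contacts at nondecreasing times. The *Poisson system* consists of a Poisson number, with mean $k-k^{2/3}$, of independent stationary walks on $G$. Its trajectories form a Poisson point process, and (6) also holds for it. Put
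$$\kappa=1/\sqrt2+(C_1+2)\varepsilon<1.$$

We will repeatedly use the following bound, which follows from (2) and reversibility. Consider the Poisson agents that lie in a given ball of radius $a\ge1$ at a given time. The expected number of them that move distance $\Delta$ within the preceding or following time $t$ is at most
$$CNa^2e^{-c\Delta^2/t}.\tag{11}$$

**Proposition 7.** Let $x,y\in G$ and $d=\|x-y\|\ge N$. Add to the Poisson system two independent agents $\alpha,\beta$ started at $x,y$. With probability at least $1-d^{-20}$, there is a relay from $\alpha$ to $\beta$ by time $\kappa d-d^{3/4}$ that uses only agents starting within $3d$ of $x$.

*Proof. Base case: $d\le N^{20}$.* Delete the agents that start farther than $3d$ from $x$. By (11), outside a $d$-negligible event, the following holds at the start of every round up to time $10d$: no deleted agent is within $2.5d$ of $x$, and no retained agent is farther than $4d$ from $x$. Together with (6), this verifies the hypothesis of Proposition 6 with $H=d$.

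Outside a $d$-negligible event, $\beta$ stays within $d^{2/3}$ of $y$ during this period. Apply Proposition 6 with distance $d+d^{2/3}$, and then apply $(**)$ for time $\varepsilon d$. Outside a $d$-negligible event, $\beta$ is informed by time
$$\log N+(d+d^{2/3})/\sqrt2+(C_1+1)\varepsilon d\le\kappa d-d^{3/4}.$$

*Inductive step: $d>N^{20}$.* Assume the statement for all distances in $[N,d)$; only finitely many distances occur in $G$. We construct many independent routes from $\alpha$ to $\beta$. Below, "negligible" means $d$-negligible.

**Step 1: the endpoints.** Let $s=d^{0.8}$. Outside a negligible event, the paths of $\alpha$ and $\beta$ have the following properties.

- Both stay within $d^{0.6}$ of their starting points up to time $d$.
- There is an interval $J_\alpha\subset[0,d^{0.9}]$ of length $s$ on which the path of $\alpha$ has diameter at most $4\sqrt s$.
- There is such an interval $J_\beta\subset[\kappa d-2d^{0.9},\kappa d-d^{0.9}]$ for $\beta$.

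For the last two properties, there are about $d^{0.1}$ disjoint candidate intervals. By Doob's inequality, each works with conditional probability at least $1/2$.

Condition on two such paths. Let $t'$ be the end of $J_\alpha$ and $t''$ the start of $J_\beta$. Choose $x',y'\in\bar G$ at distance at least $\sqrt s$ from the boundary, and within $2\sqrt s$ of $X_\alpha(t')$ and $X_\beta(t'')$ respectively.

**Step 2: the lanes.** Let $j_*=\lceil d^{0.9}\rceil$, and let $e$ be a unit vector perpendicular to $y'-x'$. For $1\le i\le d^{0.2}$ and $0\le j\le j_*$, *station $j$ of lane $i$* is the space-time point
$$z_{ij}=x'+\frac j{j_*}(y'-x')+i\,d^{0.15}e,\qquad t_j=t'+\frac j{j_*}(t''-t').$$
All the $z_{ij}$ lie in $\bar G$, since $d^{0.35}\le\sqrt s$. Put $w=\|y'-x'\|/j_*$. Then
$$w=(1+o(1))d^{0.1},\qquad t_{j+1}-t_j=\kappa w+O(1)\le w,\qquad N\le C\sqrt w,\qquad j_*\le Cw^9 .$$

A Poisson agent is *at* a station if it is within $\sqrt w$ of $z_{ij}$ at time $t_j$. It is *near* the station if it is within $4w$ of $z_{ij}$ at that time. Let $\mathcal P_i$ be the set of Poisson agents that are near some station of lane $i$ and near no station of another lane.

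Call lane $i$ *open* if there is a relay during $[t',t'']$, using only agents of $\mathcal P_i$, from an agent at its first station to an agent at its last station. The $\mathcal P_i$ are restrictions of a Poisson process to disjoint sets of trajectories. So the lanes are open independently.

**Step 3: each lane is open with probability $1-o(1)$.** For a fixed lane $i$, each of the following holds with probability $1-o(1)$.

(i) *There is an agent at every station.* The failure probability is at most $(j_*+1)e^{-cNw}$.

(ii) *For every $j$, every agent at station $j+1$ was within $w^{0.6}$ of $z_{i,j+1}$ at time $t_j$.* This follows from (11).

(iii) *Every agent near a station of lane $i$ belongs to $\mathcal P_i$.* Two stations with indices $j,j'$ in different lanes are at a distance $\Delta\ge\max(d^{0.15},|j-j'|w)$. Their times differ by at most $\Delta$. An agent near both must move at least $\Delta/2$ between these times. Apply (11) to each of the polynomially many pairs of stations.

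(iv) *For every $j$, and every two agents that at time $t_j$ are within $w^{0.6}$ of $z_{ij}$ and $z_{i,j+1}$ respectively, there is a relay from the first to the second during $[t_j,t_{j+1}]$ that uses only agents near station $j$.*

To prove (iv), note that the distance $w'$ between the two agents satisfies $|w'-w|\le2w^{0.6}$. Thus $N\le w'<d$, $\ 3w'+w^{0.6}\le4w$, and
$$\kappa w'-w'^{3/4}\le\kappa w-\tfrac12w^{3/4}\le t_{j+1}-t_j.$$
By the Mecke formula for Poisson processes, the expected number of failing pairs is the sum, over pairs of positions weighted by the intensity, of the failure probability for two agents added at those positions. By stationarity and the induction hypothesis, the total over all $j$ is at most
$$Cj_*(Nw^{1.2})^2w^{-20}=o(1).$$

If (i)–(iv) hold, choose an agent at each station and concatenate the relays. This shows that the lane is open. By Chernoff's bound, at least $d^{0.2}/2$ lanes are open, outside a negligible event.

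**Step 4: entering and leaving a lane.** Condition also on all Poisson trajectories during $[t',t'']$. These determine which lanes are open. In each open lane choose a relay as in the definition, with first agent $\alpha_i$ and last agent $\beta_i$. Agents chosen in different lanes are distinct.

Under this conditioning, the paths run backwards from $t'$ and forwards from $t''$ are independent random walks. The path of $\alpha$ on $J_\alpha$ stays within $8\sqrt s$ of $X_{\alpha_i}(t')$. By Lemma 2, $\alpha_i$ contacts $\alpha$ during $J_\alpha$ with probability at least
$$\frac c{\log(s/(\lambda b))}\ge\frac c{N+\log d}\ge c\,d^{-0.05}.$$
The same bound holds for $\beta_i$ and $\beta$ during $J_\beta$.

So each open lane independently gives a relay from $\alpha$ to $\beta$ with probability at least $cd^{-0.1}$. The probability that all of them fail is at most $\exp(-cd^{0.1})$. A successful relay ends by time $\kappa d-d^{0.9}$.

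Finally, by (11), outside a negligible event every agent near a station started within $3d$ of $x$. The total failure probability is negligible, with constants that do not depend on the stage of the induction. It is therefore at most $d^{-20}$. ∎

**Proof of the upper bound in (8) when $R>M^{50}$.** Return to the system of $k$ agents. For each ordered pair $(\alpha,\beta)$, the other $k-2$ agents can be coupled to contain a Poisson system, except with probability $e^{-ck^{1/3}}$. There are at most $R^6$ pairs. By Proposition 7, whp every pair at initial distance $d\ge\varepsilon R$ has a relay within time $\kappa d$. The same holds when we start at time $4\varepsilon R$.

It remains to treat pairs at initial distance less than $\varepsilon R$. Whp every agent $\alpha$ has some agent $\gamma$ at initial distance between $3\varepsilon R$ and $4\varepsilon R$ from it. Also, whp no agent moves more than $R^{2/3}$ by time $4\varepsilon R$. By that time there is a relay from $\alpha$ to $\gamma$. Any $\beta$ that started within $\varepsilon R$ of $\alpha$ is then at distance between $\varepsilon R$ and $6\varepsilon R$ from $\gamma$. Consequently, whp,
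$$\text{every ordered pair at initial distance $d$ has a relay by time }\max(\kappa d,10\varepsilon R).\tag{12}$$
In particular, $\lambda T_B\le\kappa d_*\le(1+O(\varepsilon))t_*$. This completes the proof of Theorem 1. ∎

This section requires only that $L$ exceed a constant $L_0(\varepsilon)$. For such $L$, the failure probability in (12) tends to zero as $R\to\infty$, even if $L$ stays bounded.

## 8. Proofs of Theorems 2 and 3

We return to lattice units.

**Proof of Theorem 2.** By passing to subsequences, we may assume that either $L\to\infty$ or $L$ is bounded. The first case follows from Theorem 1, because $D\asymp\sqrt n$.

In the second case $R\to\infty$, and we must show that $T_B\asymp m/\sqrt\lambda\asymp n\sqrt{L/k}$. Fix a small absolute $\varepsilon$ and a sufficiently large absolute $L_0$.

*Upper bound.* If $L\ge L_0$, use (12). If $\log2\le L<L_0$, cover the agents by a bounded number of groups of size $\lfloor ke^{-L_0}\rfloor$, each containing the source. Each group, considered alone, has its value of $L$ in $[L_0,2L_0+1]$. Apply (12) to each group.

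*Lower bound.* We claim that there are $\theta_0\asymp\sqrt\lambda$ and $\mu\asymp\lambda$ such that $\Phi(\theta,\mu)\le0.9$ whenever $|\theta|=\theta_0$. For $L\ge L_0$, this is Lemma 1(c) with $\theta_0=1/\ell$ and $\mu=2\lambda$.

For $L<L_0$ we have $\lambda\asymp\rho$. Take $\theta_0=\sqrt\rho/4$ and $\mu=A\rho$, with $A$ a large constant. Let $\mathbb P^\theta$ tilt the steps of $X$ by $\theta$, so that they have mean $O(\theta_0)$. Let $\zeta$ be an independent integer variable with $\mathbb P(\zeta\ge t)=e^{-\mu t}$. In the notation of (5),
$$\sum_z\mathbb E_{0,z}Z_\sigma=\sum_z\mathbb P^\theta_{0,z}(\sigma\le\zeta).$$

Let $S$ be the largest Manhattan displacement of $X-Y$ up to step $\zeta$. A contact by step $\zeta$ requires $z$ to lie in the Manhattan ball of radius $r+S$. This ball has at most $b+4rS+4S^2$ points. By Doob's inequality,
$$\mathbb E^\theta S^2\le C(\mathbb E\zeta+\theta_0^2\,\mathbb E\zeta^2)\le \frac C{A\rho}.$$
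Since $\rho b\le1/2$ and $\rho r^2\le1/4$, (5) gives $\Phi\le e^{1/8}(1/2+C/\sqrt A)$. This is at most $0.9$ for large $A$, which proves the claim.

The proofs of Lemma 1(a) and Lemma 3 do not require $L$ to be large. Apply Lemma 3 with $a=m/4$ and $t=\lfloor cm/\sqrt\lambda\rfloor$, for a small $c$. At step $t$, the expected number of informed agents at distance at least $m/4$ from $x_0$ is at most $Ce^{-cR}$, which tends to zero. By stationarity, whp some agent is that far from $x_0$ at step $t$. Hence whp $T_B>t$. ∎

**Proof of Theorem 3.** The hypothesis gives $R\ge k^{c}$ for some $c=c(\delta)>0$. Hence $\log k=o(R)$, and $t_*\le(1+o(1))R$ for every source.

If $R>M^{50}$, then (12) gives $\lambda T_G\le(1+O(\varepsilon))R$ whp. If $R\le M^{50}$, the $H$-negligible events of Section 6 have probability $o(k^{-2})$, and so does the bound (10). A union bound over sources and targets gives the same conclusion.

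For the lower bound, apply Theorem 1 with each of the first $j$ agents as source, where $j$ is fixed. With probability at least $1-(1-c\varepsilon^2)^j$, one of them starts within $\varepsilon m$ of a corner. That agent has $D\ge(1-O(\varepsilon))\sqrt{2n}$. Letting $j\to\infty$ and then $\varepsilon\to0$ gives, whp,
$$T_G=(1+o(1))\frac R\lambda=(1+o(1))\frac5{4\sqrt\pi}\,n\sqrt{L/k}.\qquad∎$$
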